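\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Md}{\mathcal M^\lozenge}
\newcommand{\m}{\mathbf m}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ht}{\widetilde{\mathcal H}_g^k(\mathbf m)}
\newcommand{\DRL}{\mathrm{DRL}^\lozenge}
\newcommand{\DRC}{\mathrm{DRC}}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Vout}{V^{\mathrm{out}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\phi}{\varphi}

\title[Multiplicities of the double ramification locus]{Multiplicities of the pluricanonical double ramification locus via Stokes' theorem}
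\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holmes and Schmitt that the pluricanonical double ramification cycle is the weighted fundamental cycle of the space of twisted $k$-differentials. The double ramification locus is cut out by the polar coefficients of a single $k$-differential. Applying Stokes' theorem to a $k$th root of this differential puts the equations in monomial form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\ge 0$, and let $\m=(m_1,\dots,m_n)\in\ZZ^n$ have sum $k(2g-2)$. The \emph{stratum of $k$-differentials}
\[
\cH_g^k(\m)=\Big\{(C,p_1,\dots,p_n):\ \omega_C^{k}\big(-\textstyle\sum_i m_ip_i\big)\cong\cO_C\Big\}\subset\mathcal M_{g,n}
\]
is the zero scheme of the Abel--Jacobi section $\sigma=\omega^k(-\sum m_ip_i)$ of the universal Jacobian. It has codimension $g$ under the assumption
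\begin{equation}\label{eq:hyp}
k\ge1\quad\text{and}\quad m_i\notin k\ZZ_{\ge0}\ \text{ for some } i.\tag{$*$}
\end{equation}

We compare two extensions of its fundamental cycle to $\Mbar_{g,n}$. The first, $H^k_{g,\m}$, is a sum of explicit loci with explicit weights. It was introduced for $k=1$ by Janda, Pandharipande, Pixton and Zvonkine in the appendix to \cite{FP}, and for all $k\geq 1$ by Schmitt \cite{Sch}. Conjecture~A of those papers says that its class is given by Pixton's formula. The second, $\overline{\DRC}$, was constructed by Holmes \cite{Hol} by resolving the indeterminacy of $\sigma$.

Holmes and Schmitt \cite{HS} proved that $\overline{\DRC}=H^k_{g,\m}$, which together with \cite{BHPSS} settles Conjecture~A. The purpose of this paper is to give a much shorter proof of their theorem. We first define the two cycles, then state the result and explain the argument.

\subsection{Twisted $k$-differentials and their weights}\label{sec:twisted}

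Let $C$ be a stable $n$-pointed curve with dual graph $\Gamma$, vertex set $V$ and edge set $E$. Write $C_v$ for the normalised components. The node $e=\{h,h'\}$ has preimages $q_h,q_{h'}$, indexed by its two half-edges. A \emph{twist} is an integer function $I$ on these half-edges such that $I(h')=-I(h)$ and, for each $v\in V$, the vector
\[
\m_v=\big((m_i)_{p_i\in C_v},\ (I(h)-k)_{q_h\in C_v}\big)
\]
has sum $k(2g(v)-2)$. We regard $h$ as the edge $e$ directed away from the vertex of $h$. A twist is \emph{admissible} if there is no directed cycle along which $I$ is non-negative and not identically zero.

Let $C_I$ be the normalisation of $C$ at the nodes with $I\ne0$. The space $\Ht\subset\Mbar_{g,n}$ of \emph{twisted $k$-differentials} of Farkas and Pandharipande \cite{FP} consists of the curves for which
\begin{equation}\label{eq:twisted}
\omega_{C_I}^k\Big(-\sum_i m_ip_i-\sum_{I(h)\ne0}(I(h)-k)q_h\Big)\cong\cO_{C_I}
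\end{equation}
for some admissible twist $I$.

We call $\Gamma$ a \emph{simple star} if it has a \emph{central} vertex $v_0$, carrying all markings with $m_i\notin k\ZZ_{\ge0}$, such that every edge joins $v_0$ to a vertex of $\Vout=V\setminus\{v_0\}$. The vertices in $\Vout$ are called \emph{outlying}, and we allow $\Vout=\emptyset$. A twist on a simple star is \emph{positive} if its value $I(e)$ on the outlying half of each edge $e$ lies in $k\ZZ_{>0}$. The definition of the weights rests on the following description of the components of $\Ht$.

\begin{theorem}[{\cite{FP}, \cite[Theorem 1.1 and \S3.1]{Sch}}]\label{thm:components}
Assume \eqref{eq:hyp}. Every irreducible component $Z$ of $\Ht$ has codimension $g$. The dual graph $\Gamma$ of a general curve in $Z$ is a simple star, and the curve satisfies \eqref{eq:twisted} for a positive twist $I$ such that the resulting $k$-differential on each outlying component is the $k$th power of a holomorphic $1$-form.
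\end{theorem}

The twist $I$ is unique (Lemma~\ref{lem:reduced}), and one sets
\begin{equation}\label{eq:weights}
H^k_{g,\m}=\sum_{(Z,\Gamma,I)}\frac{\prod_{e\in E}I(e)}{k^{\#\Vout}}\,[Z].
\end{equation}

\subsection{The resolved Abel--Jacobi map}

Let $\mathcal J\to\Mbar_{g,n}$ parametrise line bundles of multidegree zero. Holmes \cite{Hol} constructs a representable birational morphism $\Md\to\Mbar_{g,n}$ such that $\sigma$ extends to $\sigma^\lozenge\colon\Md\to\mathcal J$. We recall its charts in Section~\ref{sec:charts}. He shows that the \emph{double ramification locus} $\DRL$, the zero scheme of $\sigma^\lozenge$, is proper over $\Mbar_{g,n}$. Intersecting $\sigma^\lozenge$ with the zero section gives a class $\DRC^\lozenge$ on $\DRL$, whose pushforward to $\Mbar_{g,n}$ is $\overline{\DRC}$.

\subsection{Main result}

We prove the following statement, which is \cite[Theorems 1.1 and 1.2]{HS}.

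\begin{theorem}\label{thm:main}
Over any field of characteristic zero, the image of $\DRL$ in $\Mbar_{g,n}$ is $\Ht$. If \eqref{eq:hyp} holds, then $\DRL$ has pure codimension $g$ and
\[
\overline{\DRC}=H^k_{g,\m}
\]
as cycles, and hence also in the Chow ring of $\Mbar_{g,n}$.
\end{theorem}

\subsection{Sketch of the proof}

Over a general point of a component $Z$, the space $\Md$ is smooth, with one boundary coordinate $s_v$ for each outlying vertex $v$. Let $L$ be the line bundle defining $\sigma^\lozenge$. It has no section off $\DRL$. If we allow simple poles at $g$ auxiliary points, however, it has a section $\phi$ over a whole neighbourhood in $\Md$, and the polar coefficients $f_1,\dots,f_g$ of $\phi$ are equations for $\DRL$.

Near an outlying component $C_v$, and away from the auxiliary points, $\phi$ is the $k$th power of a $1$-form. Stokes' theorem for this form is an identity of holomorphic functions
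\[
\rho_v\,s_v^{N_v}=\sum_j u_jf_j .
\]
Here $j$ runs over the auxiliary points on $C_v$, the $u_j$ are units, and $N_v$ is the least common multiple of the numbers $I(e)/k$ at $v$. The value of $\rho_v$ at our point is a sum of residues on the central component, and is non-zero. So for each $v$ we may exchange one of the $f_j$ for $s_v^{N_v}$. The remaining $f_j$ are coordinates, so the multiplicity is $\prod_vN_v$. Multiplying by the number of points in the fibre, which is the degree of an isogeny of tori, gives the weight in \eqref{eq:weights}.

\subsection{Relation to previous work}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{HS}; see \cite{HPS} for a spin refinement. Holmes and Schmitt replace $\Md$ by auxiliary non-normal models, prove a local complete intersection property for them, and compare the resulting cycles. They then compute the tangent space of the double ramification locus by \v Cech cohomology on the nodal curve, and find its length by an inductive obstruction calculation over Artin rings. This also gives a presentation of the local rings on their model. We stay on $\Md$, and the identity above takes the place of both calculations. Theorem~\ref{thm:local} is the counterpart on $\Md$ of their presentation.

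The insight that the multiplicities depend on the non-vanishing of a sum of residues belongs to \cite{HS}. They prove the non-vanishing in their Appendix~C, using canonical covers, Hurwitz stacks and a result of Sauvaget \cite[Corollary 3.8]{Sau}. We prove it in a few lines by regluing one disc. The differential operator which appears there is the one used by Polishchuk \cite{Pol}, Mondello (unpublished) and Schmitt \cite{Sch} to show that the strata are smooth.

Three other ingredients have precedents. Cutting out a Brill--Noether locus by means of an auxiliary divisor is classical \cite[Chapter IV]{ACGH}. Stokes' theorem is how Bainbridge, Chen, Gendron, Grushevsky and M\"oller derive the global residue condition \cite{BCGGM1,BCGGM2}, of which \cite{GHM} gives an algebraic version. They apply it to families inside a stratum, whereas we apply it on the ambient space, where the extra boundary terms are the equations we seek. Finally, for $k=1$ the toric count in Section~\ref{sec:conclusion} is a form of the count of prong-matchings up to equivalence \cite{BCGGM3,CGHMS}.

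Apart from textbook material, we use only the results needed to define the two cycles, namely the construction of \cite{Hol} and Theorem~\ref{thm:components}. No result of \cite{HS} is used.

\subsection{Outline of the paper}

Section~\ref{sec:stratum} finds the image and the fibres of $\DRL\to\Mbar_{g,n}$. Section~\ref{sec:equations} computes the local equations of $\DRL$, and Section~\ref{sec:conclusion} deduces Theorem~\ref{thm:main}. Appendix~\ref{sec:appendix}, which is independent of the rest, proves the two facts we need about smooth curves.

\subsection{Notation and conventions}

All objects in Theorem~\ref{thm:main} are defined over $\QQ$, and their formation commutes with field extension. We may therefore work over $\CC$, where we use the analytic topology. Zero loci and intersections carry their natural, possibly non-reduced, structure, while a component $Z$ of $\Ht$ is reduced. A property holds at a \emph{general} point if it holds outside a nowhere dense closed subset.

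\section{The double ramification locus over a boundary stratum}\label{sec:stratum}

In this section $k\ge0$ and $\m$ are arbitrary.

\subsection{Recalling the charts of $\Md$}\label{sec:charts}

Fix a stable pointed curve $C$ with graph $\Gamma$, and let $U$ be a small polydisc carrying its universal deformation. Near the node $e=\{h,h'\}$ the family has equation $z_hz_{h'}=\ell_e$, where $z_h$ restricts to a coordinate at $q_h$ and the $\ell_e$ are among the coordinates of $U$. The stratum $B=\{\ell_e=0\text{ for all }e\}$ is the product of the deformation spaces of the pointed curves $C_v$.

For a twist $I$, let $A_I\to\CC^E$ be the affine toric variety with torus $T=(\CC^*)^E$ and cone
\[
c_I=\Big\{d\in\QQ_{\ge0}^E:\ \sum_{h\in\gamma}I(h)\,d_{e(h)}=0\ \text{ for every directed cycle }\gamma\Big\},
\]
where $e(h)$ is the edge containing $h$. By construction \cite[\S3]{Hol}, the spaces
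\[
X_I=U\times_{\CC^E}A_I
\]
form an open cover of $U\times_{\Mbar_{g,n}}\Md$.

A twist is admissible if and only if $c_I$ contains a vector with all entries positive. Indeed, such a vector excludes the forbidden cycles. Conversely, if $I$ is admissible, then contracting the edges with $I=0$ and directing the others by the sign of $I$ gives an acyclic graph. Hence there is a function $\beta\colon V\to\QQ$ such that $\beta(v)-\beta(v')$ has the sign of $I(h)$ for every $h$ from $v$ to $v'$. We take $d_e=(\beta(v)-\beta(v'))/I(h)$ if $I(h)\neq 0$, and $d_e=1$ otherwise. Summing the conditions on the vectors $\m_w$ over all $w$ with $\beta(w)\ge\beta(v)$ bounds the positive values of $I$ at $v$, so there are only finitely many admissible twists.

\subsection{The universal line bundle}\label{sec:bundle}

Choose a spanning tree of $\Gamma$ which contains a spanning forest of the subgraph $\{I=0\}$. Choose Laurent monomials $t_v$ in the $\ell_e$ such that
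\[
\alpha_h=t_v\,t_{v'}^{-1}\,\ell_{e(h)}^{-I(h)}\qquad(h\text{ from }v\text{ to }v')
\]
equals $1$ on the tree. Every other $\alpha_h$ has the form $\prod_{h_1\in\gamma}\ell_{e(h_1)}^{-I(h_1)}$ for a cycle $\gamma$, so it is a unit on $A_I$. By the choice of tree, $\alpha_h=1$ whenever $I(h)=0$.

On the universal curve $\pi\colon\mathcal C\to X_I$, let $\Delta$ be the Cartier divisor with equation $t_v$ near the smooth points of $C$ lying on $C_v$, and with equation
\begin{equation}\label{eq:gluing}
t_v\,z_h^{-I(h)}=\alpha_h\cdot t_{v'}\,z_{h'}^{-I(h')}
\end{equation}
near the node $\{h,h'\}$. Put
\[
L=\omega^k\Big(-\sum_i m_ip_i+\Delta\Big).
\]
Over $B$, the generator $1/t_v$ identifies the pullback of $\cO(\Delta)$ to $C_v$ with $\cO(-\sum_{q_h\in C_v}I(h)q_h)$. So $L$ has multidegree zero. As $\Delta$ misses the smooth fibres, $L$ represents the extension $\sigma^\lozenge$, which is unique because $\mathcal J$ is separated.

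\subsection{The image and the fibres}

Let $B_I\subset B$ be the closed subspace over which the line bundle in \eqref{eq:twisted} is trivial. Consider the homomorphism
\[
\chi\colon T\to H^1(\Gamma,\CC^*)\subset\Pic(C),\qquad\lambda\mapsto\big[(\lambda_{e(h)}^{I(h)})_h\big].
\]
Its image consists of the bundles obtained from $\cO_C$ by changing the gluing at the nodes with $I\ne0$. It is thus the kernel of $\Pic(C)\to\Pic(C_I)$, and the same holds in the family over $B$. Let $G=\ker\chi$, with identity component $G^0$.

\begin{lemma}\label{lem:fibres}
If $I$ is not admissible, no point of $X_I$ lies over $B$. If $I$ is admissible, the reduced preimage of $B$ in $X_I$ is $S=B\times T/G^0$, and $\DRL\cap S$ is a torsor over $B_I$ under the finite group $G/G^0$.
\end{lemma}

\begin{proof}
The orbits of $A_I$ over $0\in\CC^E$ correspond to the faces of $c_I$ which contain a vector with all entries positive. Every proper face lies in a coordinate hyperplane. So there is no such orbit unless $I$ is admissible, and then there is exactly one. In that case $c_I$ spans the rational cocharacter space of $G^0$, so the orbit is $T/G^0$.

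Over $S$, equation \eqref{eq:gluing} shows that $\cO(\Delta)$ is obtained from the bundles $\cO_{C_v}(-\sum I(h)q_h)$ by gluing the local generator $\alpha_hz_h^{I(h)}$ to $z_{h'}^{I(h')}$. This has two consequences. First, as $\alpha_h=1$ when $I(h)=0$, the pullback of $L$ to $C_I$ is the bundle in \eqref{eq:twisted}. So $\DRL\cap S$ lies over $B_I$, and $\sigma^\lozenge$ restricts to a map
\[
B_I\times T/G^0\longrightarrow B_I\times\chi(T)=B_I\times T/G .
\]
Second, $\lambda\in T$ multiplies $(\alpha_h^{-1})_h$ by $(\lambda_{e(h)}^{I(h)})_h$ times a coboundary, so this map is $T$-equivariant. It is therefore a $G/G^0$-torsor, and $\DRL\cap S$ is its restriction to the zero section.
\end{proof}

\begin{corollary}\label{cor:image}
The map $\DRL\to\Mbar_{g,n}$ is finite with image $\Ht$. If \eqref{eq:hyp} holds, every component of $\DRL$ has codimension $g$ and maps onto a component of $\Ht$.
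\end{corollary}

\begin{proof}
The map is proper. By Lemma~\ref{lem:fibres} its fibre over $C$ is finite, and is non-empty exactly when $C\in B_I$ for some admissible $I$. The last claim follows because $\DRL$ is locally cut out by $g$ equations and $\Ht$ has pure codimension $g$.
\end{proof}

\section{The equations of the double ramification locus at a simple star}\label{sec:equations}

From now on we assume \eqref{eq:hyp}. Let $Z,\Gamma,I$ be as in Theorem~\ref{thm:components}, and apply Section~\ref{sec:stratum} to a general point $C$ of $Z$. We also write $Z$ for its preimage in $U$. For $v\in\Vout$ let $E_v$ be the set of edges at $v$, and put
\[
a_e=I(e)/k,\qquad N_v=\operatorname{lcm}(a_e:e\in E_v).
\]

The cone $c_I$ is defined by requiring $a_ed_e$ to be constant on each $E_v$. It is generated by the vectors $n_v\in\ZZ^E$ with entries $N_v/a_e$ for $e\in E_v$ and $0$ elsewhere. These are primitive and have disjoint supports, so they are part of a basis of $\ZZ^E$. Hence $A_I\cong\CC^{\Vout}\times T/G^0$, and \emph{$X_I$ is smooth}. If $s_v$ are the coordinates on $\CC^{\Vout}$, then
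\begin{equation}\label{eq:coordinates}
S=\{s_v=0\text{ for all }v\},\qquad \ell_e^{a_e}=(\text{unit})\cdot s_v^{N_v}\quad(e\in E_v).
\end{equation}
The aim of this section is the following normal form.

\begin{theorem}\label{thm:local}
Let $x\in\DRL\cap X_I$ lie over $C$. There are $g-\#\Vout$ functions $f_j$ $(j\in J)$ which, together with the $s_v$, are part of a coordinate system of $X_I$ at $x$, and such that $\DRL$ is defined near $x$ by the ideal
\[
\big(s_v^{N_v}:v\in\Vout\big)+\big(f_j:j\in J\big).
\]
\end{theorem}

\subsection{The locus in the stratum}

Since $C$ is general, we may assume that $Z\subset B$ and that $Z$ is the whole preimage of $\Ht$ in $U$. As there are finitely many admissible twists $I'$, we may also assume that each $B_{I'}$ which contains $C$ has support $Z$.

\begin{lemma}\label{lem:reduced}
Near $C$, the space $B_I$ is smooth and equal to $Z$. Moreover, $I$ is the only admissible twist for which $C$ satisfies \eqref{eq:twisted}.
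\end{lemma}

\begin{proof}
Locally $B_I=\prod_{v\in V}\cH^k_{g(v)}(\m_v)$. By Proposition~\ref{prop:smooth}(a), its tangent space has codimension at least
\[
\#E+g(v_0)+\sum_{v\in\Vout}(g(v)-1)=g
\]
in that of $U$. Its support $Z$ has codimension $g$. So $B_I$ is smooth, and each outlying factor has codimension exactly $g(v)-1$.

Another twist would give a vector $\m_v'\ne\m_v$ at some outlying $v$. The factor at $v$ would then lie in $\cH^k_{g(v)}(\m_v')$, and hence in $\cH^k_{g(v)}(\m_v+N(\m'_v-\m_v))$ for all $N$. For large $N$ this last vector has a negative entry, so its stratum has codimension $g(v)$ by Proposition~\ref{prop:smooth}(a). This is a contradiction.
\end{proof}

\subsection{Polar coefficients as equations}

Let $X\subset X_I$ be a neighbourhood of $x$, which we shrink freely. Take $t_{v_0}=1$ in Section~\ref{sec:bundle}, and write $w_e$ for the coordinate on the central branch of the node $e$. By \eqref{eq:coordinates} we have $\Delta=k\Delta'$, where $\Delta'$ has equation
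\[
1\ \text{ along }C_{v_0},\qquad w_e^{a_e}\ \text{ near the node }e,\qquad s_v^{N_v}\ \text{ along }C_v\quad(v\in\Vout).
\]

Choose distinct smooth unmarked points $D_1,\dots,D_g$ of $C$ whose sum $D$ satisfies $H^0(C,\omega_C(-D))=0$. This can be done one point at a time, lowering $h^0$ by one at each step. Let $J_v=\{j:D_j\in C_v\}$. For outlying $v$ this set is non-empty, because a non-zero holomorphic $1$-form on $C_v$ extends by zero to a section of $\omega_C$. Extend the $D_j$ to sections of $\mathcal C$ over $X$.

On the fibre $C$ over $x$ the bundle $L$ is trivial, so $L(D)$ has $h^1=0$ and $h^0=1$ there. Hence $\pi_*L(D)$ is a line bundle whose formation commutes with base change. Let $\phi$ be a generator. Its restriction to $C$ is a nowhere vanishing section of $L|_C$. Let $f_j\in\cO(X)$ be the coefficient of the simple pole of $\phi$ along $D_j$, which is well defined up to a unit.

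\begin{lemma}\label{lem:equations}
The ideal of $\DRL$ in $X$ is $(f_1,\dots,f_g)$.
\end{lemma}

\begin{proof}
Over the subspace defined by the $f_j$, the section $\phi$ lies in $L$. It vanishes nowhere on $C$, so it trivialises $L$. Conversely, a trivialising section of $L$ over $\DRL$ generates the restriction of $\pi_*L(D)$. So over $\DRL$ the section $\phi$ is a multiple of it, and has no poles along $D$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:stokes}
For each $v\in\Vout$ there are units $\rho_v$ and $u_j$ $(j\in J_v)$ in $\cO_{X,x}$ such that
\[
\rho_v\,s_v^{N_v}=\sum_{j\in J_v}u_jf_j .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local} assuming Lemma~\ref{lem:stokes}]
Remove from $\{1,\dots,g\}$ one element of $J_v$ for each outlying $v$, and call the remaining set $J$. By Lemmas~\ref{lem:equations} and~\ref{lem:stokes}, the ideal of $\DRL$ is generated by the $s_v^{N_v}$ and the $f_j$ with $j\in J$. The ideal of $\DRL\cap S$ is then generated by the $g$ functions $s_v$ and $f_j$ $(j\in J)$. By Lemmas~\ref{lem:fibres} and~\ref{lem:reduced}, the space $\DRL\cap S$ is \'etale over $Z$, and so is smooth of codimension $g$ in $X$. Hence these $g$ functions have independent differentials at $x$.
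\end{proof}

\subsection{Applying Stokes' theorem}

\begin{proof}[Proof of Lemma~\ref{lem:stokes}]
Choose a fibre coordinate $y_j$ centred on each $D_j$, and fix a small $\delta>0$. Cut the fibres of $\mathcal C\to X$ along the circles $|w_e|=\delta$ $(e\in E_v)$ and $|y_j|=\delta$ $(j\in J_v)$. Let $\Sigma\to X$ be the piece whose fibre $\Sigma_x$ is $C_v$, with the discs $|y_j|<\delta$ removed and with the discs $|w_e|\le\delta$ of $C_{v_0}$ attached at the nodes.

\smallskip\noindent\textbf{Step 1: a $k$th root.}
Near $\Sigma$ we have $L=M^{k}$, where
\[
M=\omega\Big(-\sum_{p_i\in C_v}\frac{m_i}{k}\,p_i+\Delta'\Big).
\]
The section $\phi$ generates $L$ on a neighbourhood of the compact set $\Sigma_x$, so its $k$th roots in $M$ form an unramified covering of that neighbourhood. The restriction of $s_v^{kN_v}\phi$ to $C_v$ is a $k$-differential with orders $\m_v$, and by Theorem~\ref{thm:components} it is the $k$th power of a $1$-form. So the covering has a section over $\Sigma_x\cap C_v$. This section extends over the attached discs, which are simply connected, and then to a neighbourhood of $\Sigma_x$. After shrinking $X$, we obtain a section $\eta$ of $M$ near $\Sigma$ with $\eta^k=\phi$.

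On a smooth fibre $\eta$ is a holomorphic $1$-form, because $\Delta'$ misses that fibre and $m_i\ge0$ for $p_i\in C_v$. On such a fibre Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\sum_{e\in E_v}\frac1{2\pi i}\oint_{|w_e|=\delta}\eta\;=\;\sum_{j\in J_v}\frac1{2\pi i}\oint_{|y_j|=\delta}\eta .
\end{equation}

\smallskip\noindent\textbf{Step 2: the left-hand side.}
The circles $|w_e|=\delta$ miss $\Delta'$, so the left-hand side is a holomorphic function $\rho_v$ on all of $X$. The $k$-differential $\phi|_{C_{v_0}}$ has orders $\m_{v_0}$, and $\rho_v(x)$ is a sum of residues of local $k$th roots of it, taken at the poles indexed by $E_v$. The curve $C_{v_0}$ is general in a component of $\cH^k_{g(v_0)}(\m_{v_0})$, and it carries a marking with $m_i\notin k\ZZ_{\ge0}$. Hence $\rho_v(x)\ne0$ by Proposition~\ref{prop:smooth}(b).

\smallskip\noindent\textbf{Step 3: the right-hand side.}
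On $|y_j|\le\delta$ we can write
\[
s_v^{kN_v}\phi=\Big(\theta+\frac{f_j}{y_j}\Big)\,dy_j^k,
\]
with $\theta$ holomorphic and nowhere zero. Since $f_j(x)=0$, we may expand the $k$th root on $|y_j|=\delta$ in a uniformly convergent binomial series. For a suitable branch of $\theta^{1/k}$ on the disc, this gives
\[
s_v^{N_v}\eta=\Big(\theta^{1/k}+\frac{\theta^{1/k-1}}{k\,y_j}\,f_j+f_j^2\,(\cdots)\Big)\,dy_j .
\]
The first term is holomorphic on the disc and integrates to zero. By Cauchy's formula,
\[
\frac{1}{2\pi i}\oint_{|y_j|=\delta}s_v^{N_v}\eta=u_jf_j,\qquad u_j\equiv\tfrac1k\,\theta^{1/k-1}\big|_{y_j=0}\pmod{f_j},
\]
so $u_j$ is a unit.

\smallskip
Multiplying \eqref{eq:stokes} by $s_v^{N_v}$ now gives the required identity on the locus of smooth curves. This locus is dense in the manifold $X$, so the identity holds everywhere.
\end{proof}

\section{Concluding the proof}\label{sec:conclusion}

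\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:image}, it remains to find the coefficient in $\overline{\DRC}$ of a component $Z$ of $\Ht$. Keep the notation of Section~\ref{sec:equations}. As $\Md\to\Mbar_{g,n}$ is representable, we may compute over $U$. The coefficient is the sum of the multiplicities of $\DRC^\lozenge$ at the points of $\DRL$ over the general point $C$ of $Z$.

By Lemmas~\ref{lem:fibres} and~\ref{lem:reduced}, these points all lie in $X_I$, and there are $\#(G/G^0)$ of them. The group $G$ consists of those $\lambda\in T$ for which $\lambda_e^{I(e)}$ is constant on each $E_v$. Taking these constant values defines a surjection $G\to(\CC^*)^{\Vout}$ of degree $\prod_eI(e)$. The cocharacters $n_v$ identify $G^0$ with $(\CC^*)^{\Vout}$, and on $G^0$ the surjection raises the $v$th coordinate to the power $kN_v$. Therefore
\[
\#(G/G^0)=\frac{\prod_{e\in E}I(e)}{\prod_{v\in\Vout}kN_v}.
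\]

Since $X_I$ is smooth and $\DRL$ has the expected codimension, the multiplicity of $\DRC^\lozenge$ along a component of $\DRL\cap X_I$ is the length of $\DRL$ at its generic point \cite[Proposition 7.1]{Ful}. By Theorem~\ref{thm:local}, this is $\prod_vN_v$ for the component through each of our points. The coefficient of $Z$ is thus
\[
\frac{\prod_{e}I(e)}{\prod_{v}kN_v}\cdot\prod_{v}N_v=\frac{\prod_{e}I(e)}{k^{\#\Vout}},
\]
as in \eqref{eq:weights}.
\end{proof}

\appendix

\section{Tangent spaces and residues on smooth curves}\label{sec:appendix}

Let $k,n\ge1$, let $\m\in\ZZ^n$ be any vector with sum $k(2g-2)$, and write $\cH=\cH^k_g(\m)$. Part (a) below is contained in \cite[Proposition 1.2]{Sch}, and part (b) is the main result of \cite[Appendix C]{HS}. We deduce both from one calculation.

\begin{proposition}\label{prop:smooth}\leavevmode
\begin{enumerate}
\item[(a)] Every tangent space of $\cH$ has codimension at least $g-1$ in that of $\mathcal M_{g,n}$. If $m_1\notin k\ZZ_{\ge0}$, then $\cH$ is smooth of codimension $g$.
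\item[(b)] Suppose that $m_1\notin k\ZZ_{\ge0}$, and let $Q\subset\{2,\dots,n\}$ be a non-empty set of indices with $m_i\in k\ZZ_{<0}$. Let $\phi$ be a $k$-differential with orders $\m$ on a general curve in any component of $\cH$. Then
\[
\sum_{i\in Q}\Res_{p_i}\eta_i\ne0
\]
for every choice of local $k$th roots $\eta_i$ of $\phi$ at the $p_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any point $(C,p_1,\dots,p_n)$ of $\cH$ and a $k$-differential $\phi$ with orders $\m$. Write $\phi=\psi(z)\,dz^k$ on a small disc centred at $p_1$. For $\xi\in\CC[z^{-1}]$, let $C_\xi$ be the pointed curve over $\CC[\epsilon]/(\epsilon^2)$ obtained by regluing this disc to $C\setminus\{p_1\}$ along $z\mapsto z+\epsilon\xi(z)$. Seen from the disc, the differential $\phi$ on $C\setminus\{p_1\}$ becomes
\begin{equation}\label{eq:reglue}
(1+\epsilon\Lambda\xi)\,\psi(z)\,dz^k,\qquad\text{where}\quad\Lambda\xi=k\xi'+\xi\,\psi'/\psi .
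\end{equation}
For $j\ge0$ we have
\[
\Lambda(z^{-j})=(m_1-kj)\,z^{-j-1}+(\text{higher powers of }z).
\]
So the polar parts of the functions $\Lambda\xi$ form a subspace of codimension at most one in the space $P=z^{-1}\CC[z^{-1}]$ of all polar parts. If $m_1\notin k\ZZ_{\ge0}$, they fill out $P$.

(a) The tangent space of $\cH$ is the kernel of the linear map $T_C\mathcal M_{g,n}\to H^1(C,\cO_C)$ which sends a first-order deformation to the class of $\omega^k(-\sum m_ip_i)$ on it. By \eqref{eq:reglue}, this map sends $C_\xi$ to the image of $\Lambda\xi$ under the natural map $P\to H^1(C,\cO_C)$. The latter map is surjective, because $H^1(C,\cO_C(Np_1))=0$ for large $N$. So the rank is at least $g-1$, and it is $g$ if $m_1\notin k\ZZ_{\ge0}$. In the second case $\cH$ is smooth of codimension $g$, being cut out by $g$ equations.

(b) By (a), the pairs $(C,\phi)$ form a manifold, namely a $\CC^*$-bundle over $\cH$. Locally on it, each of the finitely many choices of roots gives a holomorphic function $\rho=\sum_{i\in Q}\Res_{p_i}\eta_i$. The vanishing of $\rho$ is unaffected by scaling $\phi$, so it suffices to show that $d\rho$ is nowhere zero.

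Each $\eta_i$ has a pole at $p_i$, and a regular function on the affine curve $C\setminus\{p_1\}$ can have arbitrary jets at finitely many points. So there is such a function $F$ with $\sum_{i\in Q}\Res_{p_i}(F\eta_i)\ne0$. Choose $\xi$ such that $kF+\Lambda\xi$ has no pole at $p_1$. By \eqref{eq:reglue}, the differential $(1+\epsilon kF)\phi$ extends to a generator of $\omega^k(-\sum m_ip_i)$ on $C_\xi$, and so defines a tangent vector at $(C,\phi)$. Its local roots are $(1+\epsilon F)\eta_i$. The derivative of $\rho$ along this vector is therefore $\sum_{i\in Q}\Res_{p_i}(F\eta_i)\ne0$.
\end{proof}

\end{document}
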